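\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}

\title{\bf Generic Gaussian ideals and the factor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Corso, Vasconcelos and Villarreal proved that, for generic polynomials $f$
and $g$ of degrees $m\le n$, the content of $fg$ is a minimal reduction of
the product of the contents, with reduction number exactly $m$. We derive
their theorem from one observation: the linear forms that vanish on a
bigraded component of the content of $fg$ are the separately symmetric
polynomials of bounded degree that are divisible by $\prod(u_i-v_j)$.
Comparing degrees then gives both the Dedekind--Mertens formula and the
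sharpness of its exponent, in any characteristic. The same observation
yields the primary decomposition of the generic Gaussian ideal and the
Gorenstein property of its components.

\medskip\noindent
{\it 2020 Math.\ Subj.\ Class.:} Primary 13A30; Secondary 13B25, 13D40, 13H10
\end{abstract}

\section{Introduction}

The coefficients of a polynomial $f\in R[t]$ over a commutative ring $R$
generate an ideal $c(f)$, its {\em content}. For two polynomials $f$ and
$g$, the {\em Gaussian ideal} $c(fg)$ lies in $c(f)c(g)$, and the inclusion
may be strict. The formula of Dedekind and Mertens limits the discrepancy:
if $\deg f\le m$, then
\begin{equation}\label{DM}
c(fg)\,c(g)^m=c(f)\,c(g)^{m+1}.
\end{equation}
See \cite{Bys} for its history. The main theorem of Corso, Vasconcelos and
Villarreal \cite[Theorem 2.1]{CVV} shows that the exponent $m$ is optimal
for generic polynomials, by identifying it with a reduction number. The
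purpose of this note is to give a short and elementary proof of that
theorem.

We fix the terminology, which goes back to \cite{NR}. Let $I$ be an ideal
of a Noetherian local ring $(R,\m)$, or a homogeneous ideal of a polynomial
ring $R$ over a field, with $\m$ the ideal of the variables. An ideal
$J\subset I$ is a {\em reduction} of $I$ if $JI^r=I^{r+1}$ for some
$r\ge0$, and the least such $r$ is the {\em reduction number} $r_J(I)$. A
reduction is {\em minimal} if it properly contains no other one; in the
graded case this is tested in $R_\m$, which covers all homogeneous
reductions. The {\em analytic spread} $\ell(I)$ is the dimension of the
{\em special fiber} $\F(I)=\bigoplus_{s\ge0}I^s/\m I^s$.

For $I=c(f)c(g)$ and $J=c(fg)$, formula (\ref{DM}) gives $r_J(I)\le m$, and
(\ref{DM}) has short direct proofs \cite{Coq,LQ}. The substance of the
theorem is the opposite inequality. The proof in \cite{CVV} takes
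(\ref{DM}) as known, presents $\F(I)$ as a determinantal ring, and uses the
Cohen--Macaulay property and the $a$-invariant of that ring. Bruns and
Guerrieri \cite{BG} later treated the generic Gaussian ideal
combinatorially, by computing its initial ideal, and the theorem was
extended to Ferrers ideals in \cite{CNPY}. The argument below obtains both
inequalities at once, from linear duality and the fact that a polynomial
vanishing for $u=v$ is divisible by $u-v$. It does not assume (\ref{DM}),
and it needs no determinantal ideals, Gr\"obner bases or Cohen--Macaulay
rings.

Two ideas are borrowed. Describing the dual of a ring, whose relations are
the coefficients of a product of series, by symmetric polynomials that
vanish on a diagonal is the {\em functional realization} of Feigin and
Stoyanovsky; see \cite[Section 2.3]{FS}, where the relation is $e(z)^2=0$.
Encoding a product of contents by a polynomial $f(Y_0)\cdots f(Y_m)g(X)$ is
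the starting point of the proof of (\ref{DM}) by Lagrange interpolation in
\cite[Chapter III, Section 2]{LQ}. What we add is the application of the
functional realization to the relation $f(t)g(t)=0$ with $f$ and $g$ of
bounded degree. The theorems themselves are those of \cite{CVV}.

Section 2 contains the whole proof of the main theorem
(Theorem~\ref{main}). In Section 3 we use the same lemma to reprove the
other result of \cite{CVV} on two generic polynomials, the decomposition of
$c(fg)$ into Gorenstein components (Theorem~\ref{dec}).

\section{Reductions and symmetric polynomials}

Let $X=\{x_0,\dots,x_m\}$ and $Y=\{y_0,\dots,y_n\}$ be disjoint sets of
indeterminates over an arbitrary field $k$. In $R=k[X,Y]$ put
\[
f=\sum_{i=0}^m x_it^i,\qquad g=\sum_{j=0}^n y_jt^j,\qquad
h_q=\sum_{i+j=q}x_iy_j,
\]
\[
I=c(f)c(g),\qquad J=c(fg)=(h_0,\dots,h_{m+n}).
\]

\begin{thm}[{\cite[Theorem 2.1]{CVV}}]\label{main}
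Suppose that $m\le n$.
\begin{itemize}
\item[\rm(a)] The ideal $J$ is a minimal reduction of $I$, with
$r_J(I)=m$, and $\ell(I)=m+n+1$.
\item[\rm(b)] The elements $h_0,\dots,h_{m+n}$ are algebraically
independent, and $A=k[h_0,\dots,h_{m+n}]$ is a Noether normalization of
$F=k[x_iy_j\mid 0\le i\le m,\ 0\le j\le n]$.
\end{itemize}
Moreover, $c(fg)c(g)^r=c(f)c(g)^{r+1}$ if and only if $r\ge m$, so the
exponent in {\rm(\ref{DM})} is sharp.
\end{thm}

The theorem will be read off from a description of the bigraded components
of $J$, which holds for all $m$ and $n$. Let $R_{a,b}$ be the space of forms
of degree $a$ in $X$ and degree $b$ in $Y$, and let
$J_{a,b}=J\cap R_{a,b}$. Take new variables $u=(u_1,\dots,u_a)$ and
$v=(v_1,\dots,v_b)$, and set
\[
P(u,v)=f(u_1)\cdots f(u_a)\,g(v_1)\cdots g(v_b),\qquad
\Delta(u,v)=\prod_{i=1}^a\prod_{j=1}^b(u_i-v_j).
\]
The coefficients of $P$ lie in $R_{a,b}$. Applying a linear form
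$\lambda\colon R_{a,b}\to k$ to each of them gives a polynomial
$\lambda(P)\in k[u,v]$. Finally, let $W_{a,b}(d,e)\subset k[u,v]$ be the
space of polynomials that are symmetric in $u$, symmetric in $v$, of degree
at most $d$ in each $u_i$, and of degree at most $e$ in each $v_j$.

\begin{lem}\label{dual}
The map $\lambda\mapsto\lambda(P)$ is an isomorphism of $R_{a,b}^*$ onto
$W_{a,b}(m,n)$. It carries the forms that vanish on $J_{a,b}$ onto
\[
\Delta\cdot W_{a,b}(m-b,\,n-a).
\]
In particular, for $a,b\ge1$,
\begin{equation}\label{crit}
J_{a,b}=R_{a,b}\quad\Longleftrightarrow\quad a>n\ \text{ or }\ b>m.
\end{equation}
\end{lem}

\begin{proof}
The coefficient of
$u_1^{i_1}\cdots u_a^{i_a}v_1^{j_1}\cdots v_b^{j_b}$ in $\lambda(P)$ is
$\lambda(x_{i_1}\cdots x_{i_a}y_{j_1}\cdots y_{j_b})$. These values can be
prescribed freely, subject only to being independent of the order of the
$i$'s and of the order of the $j$'s. This is the first assertion.

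If $ab=0$, then $J_{a,b}=0$ and $\Delta=1$, and the second assertion is the
same as the first. Let $a,b\ge1$. Setting $u_1=v_1=t$ turns $P$ into
\[
(fg)(t)\cdot f(u_2)\cdots f(u_a)\,g(v_2)\cdots g(v_b).
\]
The coefficients of this polynomial are the products of the $h_q$ with the
monomials of $R_{a-1,b-1}$, and they span $J_{a,b}$. Hence $\lambda$
vanishes on $J_{a,b}$ if and only if $\lambda(P)$ vanishes for $u_1=v_1$.
By symmetry this says that every $u_i-v_j$ divides $\lambda(P)$. These are
pairwise non-associate primes of $k[u,v]$, so it says that $\Delta$ divides
$\lambda(P)$.

Now $\Delta$ is symmetric in $u$ and in $v$, and has degree $b$ in each
$u_i$ and degree $a$ in each $v_j$. Its multiples in $W_{a,b}(m,n)$
therefore make up $\Delta\cdot W_{a,b}(m-b,n-a)$. This space contains
$\Delta$ if $b\le m$ and $a\le n$, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
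The ideals $JI^r$ and $I^{r+1}$ are generated by $J_{r+1,r+1}$ and
$R_{r+1,r+1}$, so they are equal exactly when these two spaces are. By
(\ref{crit}) and $m\le n$, this happens if and only if $r\ge m$. Thus $J$
is a reduction of $I$ and $r_J(I)=m$. Likewise, $c(fg)c(g)^r$ and
$c(f)c(g)^{r+1}$ are generated by $J_{1,r+1}$ and $R_{1,r+1}$. They are
equal if and only if $r\ge m$ or $n=0$, and $n=0$ forces $m=0\le r$.

Since $I^s$ is generated by $R_{s,s}$, we have
$\F(I)\cong\bigoplus_sR_{s,s}=F$. For $s>m$, (\ref{crit}) gives
$R_{s,s}=\sum_qh_qR_{s-1,s-1}$, so $F$ is a finite $A$-module. The elements
\[
x_0y_0,\ \dots,\ x_0y_n,\ x_1y_0,\ \dots,\ x_my_0
\]
are algebraically independent, and they generate the fraction field of $F$
because $x_iy_j=(x_iy_0)(x_0y_j)/(x_0y_0)$. So $F$ has dimension and
transcendence degree $m+n+1$, and the same is then true of $A$. This gives
$\ell(I)=m+n+1$ and the algebraic independence of the $m+n+1$ generators of
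$A$.

Minimality follows in the usual way. Localize at $\m=(X,Y)$, let
$K\subset J$ be a reduction of $I$, and let $V$ be the image of $K$ in
$I/\m I=R_{1,1}$. Then $VR_{s,s}=R_{s+1,s+1}$ for large $s$, so $F$ is
finite over $k[V]$ and $\dim_kV\ge m+n+1$. Hence $V$ is the whole span of
the $h_q$, and $J=K+(J\cap\m I)$. For degree reasons $J\cap\m I=\m J$, so
$K=J$ by Nakayama's lemma.
\end{proof}

\begin{rem}
The proof exhibits an element that prevents the reduction number from being
smaller. For $a=b=m\ge1$, the form $\lambda$ defined by $\lambda(P)=\Delta$
vanishes on $J_{m,m}$. Its value on $(x_my_0)^m$ is the coefficient of
$(u_1\cdots u_m)^m$ in $\Delta$, which is $1$. Therefore
$(x_my_0)^m\in I^m\setminus JI^{m-1}$.
\end{rem}

\begin{rem}\label{free}
The orbit sums of monomials form a basis of $W_{a,b}(d,e)$. Thus
$\dim_k(R/J)_{a,b}$ never depends on $k$, and
\begin{equation}\label{hilb}
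\dim_k(R/J)_{a,b}=\binom{m-b+a}{a}\binom{n-a+b}{b}
\qquad(0\le a\le n,\ 0\le b\le m).
\end{equation}
A finitely generated abelian group that has the same dimension after
tensoring with every field is free. It follows that each component of
$\mathbb Z[X,Y]/c(fg)$ is free, of the rank given by Lemma~\ref{dual}. So
for any commutative ring $D$, each component of $D[X,Y]/c(fg)$ is a free
$D$-module, and (\ref{crit}) holds when $D\ne0$. Taking
$(a,b)=(1,m+1)$ and specializing the variables proves (\ref{DM}) over every
commutative ring.
\end{rem}

\begin{rem}
The properties of $F$ that are used in \cite{CVV} now come out as
consequences. Let $m\le n$. By (\ref{crit}) and (\ref{hilb}), the
$A$-module $F$ has $\binom ms\binom ns$ minimal generators of degree $s$,
and $\binom{m+n}m$ in all. The free module on these generators maps onto
$F$. Its Hilbert polynomial has leading term $s^{m+n}/(m!\,n!)$, and so does
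$\dim_kR_{s,s}=\binom{m+s}m\binom{n+s}n$. The kernel is thus torsion-free
of rank zero, hence zero. Therefore $F$ is free over $A$, so it is
Cohen--Macaulay, with $a$-invariant $m-(m+n+1)=-n-1$.
\end{rem}

\section{The embedded component}

In \cite{CVV}, the ideal $L$ below is shown to be Gorenstein by specializing
an ideal of Huneke and Ulrich. Here the property comes from the way
$\Delta$ factors when its variables are split into two groups. We call an
ideal {\em Gorenstein} if it is perfect and its quotient ring is
Gorenstein. No relation between $m$ and $n$ is assumed.

\begin{thm}[{\cite[Section 4]{CVV}}]\label{dec}
Let $D$ be a nonzero Noetherian ring, regard $f$ and $g$ as polynomials
over $S=D[X,Y]$, and set $L=c(fg)+c(f)^{n+1}+c(g)^{m+1}$. Then
\[
c(fg)=c(f)\cap c(g)\cap L.
\]
If $D$ is a domain, this is a primary decomposition. If $D$ is Gorenstein,
then $L$ is a Gorenstein ideal.
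\end{thm}

\begin{proof}
Write $J=c(fg)\subset S$. We have $L_{a,b}=J_{a,b}$ if $a\le n$ and
$b\le m$, and $L_{a,b}=S_{a,b}$ otherwise. By Remark~\ref{free},
$L_{a,b}=J_{a,b}$ whenever $a,b\ge1$. The equality follows, since
$c(f)\cap c(g)=\bigoplus_{a,b\ge1}S_{a,b}$ contains $J$.

By the same remark, $B=S/L$ is a finite $D$-module with free components,
and $B_{0,0}=D$. Suppose that $D$ is a domain. Then $c(f)$ and $c(g)$ are
prime. An element of $B$ with zero constant term is nilpotent, and one with
nonzero constant term is a nonzerodivisor, as one sees from the terms of
lowest degree in a product. So $L$ is primary.

For any $D$, the filtration of $B$ by degree has factors that are free over
$S/(X,Y)$, and the Koszul complex gives
$\operatorname{pd}_SB\le m+n+2$. This is the grade of $L$, because $L$ lies
between $(X,Y)$ and a power of it. Hence $L$ is perfect. For a flat local
homomorphism of Noetherian local rings, the target is Gorenstein if and only
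if the source and the closed fiber are \cite[Theorem 23.4]{Mat}. It
therefore remains to show that $B$ is Gorenstein when $D=k$ is a field and
$S=R$.

By (\ref{hilb}), $B_{n,m}$ has dimension one. It is the whole socle of $B$
once we prove the following, for $a\le n$ and $b\le m$:
\[
\text{if } w\in R_{a,b}\ \text{ and }\ wR_{n-a,m-b}\subset J,
\ \text{ then } w\in J.
\]
Take $u=(u_1,\dots,u_n)$ and $v=(v_1,\dots,v_m)$. Split them as
$u=(u',u'')$ and $v=(v',v'')$, where $u'=(u_1,\dots,u_a)$ and
$v'=(v_1,\dots,v_b)$. By Lemma~\ref{dual}, the rule
\[
\langle w,\mu(P(u',v'))\rangle=\mu(w)\qquad(\mu\in R_{a,b}^*)
\]
defines a linear form on $W_{a,b}(m,n)$, which we extend linearly over
$k[u'',v'']$. The lemma also provides a form $\lambda$ on $R_{n,m}$ that
vanishes on $J_{n,m}$ and satisfies
$\Delta(u,v)=\lambda\bigl(P(u',v')P(u'',v'')\bigr)$. Since the coefficients
of $P(u'',v'')$ lie in $R_{n-a,m-b}$, the hypothesis on $w$ gives
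\begin{equation}\label{zero}
\langle w,\Delta(u,v)\rangle=\lambda\bigl(w\,P(u'',v'')\bigr)=0.
\end{equation}

Put $\varphi(t)=\prod_{j>b}(t-v_j)$ and $\psi(t)=\prod_{i>a}(t-u_i)$. Then
\[
\Delta(u,v)=\pm\,\Delta(u'',v'')\,\Delta(u',v')\,
\varphi(u_1)\cdots\varphi(u_a)\,\psi(v_1)\cdots\psi(v_b).
\]
The polynomials $\varphi$ and $\psi$ are monic of degrees $m-b$ and $n-a$.
Their other coefficients are, up to sign, the elementary symmetric
functions of $v''$ and of $u''$, so they are algebraically independent.
Expand
\[
\varphi(u_1)\cdots\varphi(u_a)\,\psi(v_1)\cdots\psi(v_b)
=\sum_\sigma c_\sigma\,\sigma,
\]
where $\sigma$ runs over the basis of orbit sums of $W_{a,b}(m-b,n-a)$. The
$c_\sigma\in k[u'',v'']$ are distinct monomials in those coefficients, and
hence are linearly independent over $k$. After cancelling
$\Delta(u'',v'')$ in (\ref{zero}), we find that
$\langle w,\Delta(u',v')\,\sigma\rangle=0$ for every $\sigma$. By
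Lemma~\ref{dual}, every linear form that vanishes on $J_{a,b}$ vanishes on
$w$. So $w\in J$.
\end{proof}

\end{document}
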